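\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Exact essential norm via the shift]{Exact essential norm of generalized Hilbert matrix operators via the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B38, Secondary 30H20.}
\keywords{Hilbert matrix operator, essential norm, shift operator, weighted Bergman spaces, weighted Banach spaces of analytic functions}

\begin{abstract}
We give an elementary proof of the formula of Lindstr\"om, Miihkinen and Norrbo for the essential norm of a generalized Hilbert matrix operator $I_K$ on the spaces $A^p_v$, $H^\infty_u$ and $H^0_u$ with general radial weights. The compact approximants are the operators $I_K-I_KS^n$, where $S$ is multiplication by $z$. They serve for all the spaces at once and replace the theory of $M$-ideals. Two of the original hypotheses are not needed. For the classical Hilbert matrix, $n=1$ already gives a best compact approximant on the Korenblum spaces, the Hardy spaces and the Bergman spaces $A^p_\alpha$, including those with $-1<\alpha<0$.
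\end{abstract}

\maketitle

\section{Introduction}

The Hilbert matrix acts on analytic functions in the unit disk as the operator
\[
\HH f(z)=\int_0^1\frac{f(x)}{1-zx}\,dx .
\]
Diamantopoulos and Siskakis \cite{DS} wrote $\HH$ as an average of weighted composition operators, and most sharp estimates for $\HH$ start from their formula. Replacing $(1-zx)^{-1}$ by an analytic kernel $K(z,x)$ gives the generalized Hilbert matrix operator $I_K$, which is an average of the same kind.

The norm of $\HH$ was found on the Hardy spaces by Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV}, and its computation on the unweighted Bergman spaces was completed by Bo\v{z}in and Karapetrovi\'c \cite{BK}. Karapetrovi\'c \cite{Kar} conjectured that the norm on $A^p_\alpha$ is $\pi/\sin\frac{(2+\alpha)\pi}{p}$. This is known for many parameters, see \cite{BTW}, but a recent preprint of Wulan, Zhou and Zhu \cite{WZZ} gives a counterexample. Lindstr\"om, Miihkinen and Norrbo \cite{LMN} proved that this number is the \emph{essential} norm whenever $0\le\alpha<p-2$. They deduced it from their main theorem, a formula for the essential norm of $I_K$ for general radial weights \cite[Theorem 4.2, Corollaries 5.3 and 6.2]{LMN}. Other averages of weighted composition operators have since been treated on $A^p$ in \cite{BDMNSV} and on $A^p_\alpha$, $\alpha\ge0$, by Norrbo \cite{N}.

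The deep ingredient in \cite{LMN} enters in the upper bound, which requires compact operators $L_n$ approximating the identity with $\limsup_n\norm{I-L_n}\le1$. On Bergman spaces these come from the Brezis--Lieb lemma and theorems of Kalton \cite{Ka} and Kalton--Werner \cite{KW} on $M$-ideals of compact operators. On $H^\infty_u$ they come from a separate construction of Montes-Rodr\'iguez \cite{MR}. The later proof in \cite{N} expresses the essential norm through weakly null sequences, and that step again rests on \cite{KW}.

Our purpose is to prove the main theorem of \cite{LMN} without approximating the identity at all. Let $Sf(z)=zf(z)$. Up to a compact error, $I_Kf$ depends only on the values of $f$ near the point $1$, where $1-z^n$ is small. Hence $I_K-I_KS^n$ is compact. On the other hand, $S^n$ is a contraction for every weight, and $S^nf$ is small on compact sets. These two observations give the sharp upper bound in a few lines. We also shorten the lower bounds and dispense with condition (CKA) and the first half of condition (C1H+) of \cite{LMN}. Only textbook results are used.

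Several of the ideas have a history. The formula $\norm{\Gamma}_e=\lim_n\norm{\Gamma S^n}$ is classical for Hankel operators on $H^2$, in connection with Hartman's theorem; see \cite[Section 5]{P} for that circle of ideas. That a single weighted composition operator is compact when its weight vanishes at the points of contact goes back to Gunatillake \cite{G} and is used in \cite[Section 8]{LMN}. Lemma \ref{lem:split} is the splitting estimate of \cite[Section 4]{LMN}, except that we record where its second term lives. The test functions are those of \cite{LMN}, modified in the case of $H^\infty_u$. Testing one composition operator at a time and then integrating, as we do in Section \ref{sec:lowerA}, was done for standard weights in \cite[Section 2]{N}.

Sections \ref{sec:prelim} and \ref{sec:useful} fix the setting and recall standard facts. The upper bound is proved in Section \ref{sec:upper}. Sections \ref{sec:lowerA} and \ref{sec:lowerH} contain the lower bounds and the exact values, which are Corollaries \ref{cor:A} and \ref{cor:H}. In Section \ref{sec:examples} we specialize to $\HH$. Section \ref{sec:best} shows that one shift suffices for $\HH$. This covers the Hardy spaces and also the range $-1<\alpha<0$, for which \cite{LMN} has only the lower bound.

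\section{Preliminaries}\label{sec:prelim}

A weight is a continuous radial function from the unit disk $\D$ to $(0,\infty)$. Let $v$ be an integrable weight, let $u$ be a weight tending to zero at $\partial\D$, and let $dA$ be normalized area measure. We treat two cases together:
\[
Y=A^p_v,\quad \omega=v^{1/p},\quad 1<p<\infty;
\qquad\qquad
Y=H^\infty_u,\quad \omega=u,\quad p=\infty .
\]
For measurable $f$ put $\norm{f}=\norm{f\omega}_{L^p(dA)}$. In both cases $Y$ consists of the analytic functions with $\norm f<\infty$. We read $1/\infty$ as $0$. The space $H^0_u$ consists of those $f\in H^\infty_u$ for which $fu$ tends to zero at $\partial\D$. The letter $X$ stands for $Y$ or, when $p=\infty$, for either $H^\infty_u$ or $H^0_u$. The essential norm $\norm{T}_{e,X\to Y}$ is the distance from $T$ to the compact operators $X\to Y$. The shift $Sf(z)=zf(z)$ satisfies $\norm S\le1$ on each of these spaces.

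Let $\delta_r\in Y^*$ be evaluation at $r\in[0,1)$. Rotation invariance and the maximum principle give the first of the relations
\begin{equation}\label{eq:eval}
\max_{\abs w\le r}\abs{f(w)}\le\norm{\delta_r}\,\norm f,
\qquad
\int_0^1\norm{\delta_r}\,dr<\infty ,
\end{equation}
and the second is a standing assumption, as in \cite{LMN}.

Let $K$ be analytic on $\D\times\D$, with $K(z,\cdot)$ bounded for each $z$, and put
\begin{equation}\label{eq:def}
I_Kf(z)=\int_0^1f(x)K(z,x)\,dx,\qquad f\in Y .
\end{equation}
We assume that $I_Kf$ is analytic for every $f\in Y$. Boundedness of $I_K$, which is assumed in \cite{LMN}, will follow from \eqref{eq:key}. For $0<t<1$ define
\begin{gather*}
\lambda_t=\frac t{1-t},\qquad \phi_t(z)=\frac{t}{1-(1-t)z},\\
T_t(z)=K(z,\phi_t(z))\,\partial_t\phi_t(z),\qquad W_tf=T_t\cdot(f\circ\phi_t).
\end{gather*}
Direct computation gives
\begin{equation}\label{eq:phi}
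\phi_t'(z)=\frac{\phi_t(z)^2}{\lambda_t},
\qquad
\frac{1-z}{1-\phi_t(z)}=\frac{\lambda_t}{\phi_t(z)} .
\end{equation}
Moreover $\operatorname{Re}(1/\phi_t)>1$ on $\D$, which is the same as
\begin{equation}\label{eq:horo}
\abs{1-\phi_t(z)}^2<1-\abs{\phi_t(z)}^2 .
\end{equation}
In particular, for fixed $t$ we have $\abs{\phi_t(z)}\to1$ if and only if $z\to1$. Limits in $z$ are always taken within $\D$, and powers are principal branches.

The representation of \cite{DS,D,LMN} is
\begin{equation}\label{eq:rep}
I_Kf(z)=\int_0^1W_tf(z)\,dt .
\end{equation}
To prove it, fix $z$ and let $F=f\,K(z,\cdot)$. For $0<\rho<1$, Cauchy's theorem shows that $F(\rho w)$ has the same integral over $[0,1]$ as over the arc $t\mapsto\phi_t(z)$ from $0$ to $1$. On this arc $\partial_t\phi_t(z)$ is bounded and $\abs{\phi_t(z)}\le\phi_t(\abs z)\le1-(1-t)(1-\abs z)$. By \eqref{eq:eval} and dominated convergence we may let $\rho\to1$ in both integrals.

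\section{A useful lemma}\label{sec:useful}

Call a sequence \emph{vanishing} if it lies in the closed unit ball of $Y$ and tends to zero uniformly on compact subsets of $\D$. The following facts are standard.

\begin{lem}\label{lem:std}
Let $T$ be a bounded operator on $Y$.
\begin{enumerate}
\item[(a)] If $\norm{Tf_n}\to0$ for every vanishing sequence $(f_n)$, then $T$ is compact.
\item[(b)] If $(h_n)$ is vanishing, and lies in $H^0_u$ when $p=\infty$, then
\[
\norm T_{e,X\to Y}\ge\limsup_{n\to\infty}\norm{Th_n}.
\]
\end{enumerate}
The same holds when $X=Y$ is the Hardy space $H^p$, $1<p<\infty$.
\end{lem}

\begin{proof}
(a) By Montel's theorem and Fatou's lemma, each sequence in the unit ball has a subsequence $(f_n)$ converging locally uniformly to some $f$ in the ball. Then $(f_n-f)/2$ is vanishing, so $Tf_n\to Tf$.

(b) It suffices to show that $h_n\to0$ weakly, for then $\norm{Lh_n}\to0$ for every compact $L$. If $p<\infty$, the space is reflexive and the only possible weak cluster point is $0$. If $p=\infty$, each functional on $H^0_u$ has the form $f\mapsto\int_\D fu\,d\mu$ with a finite measure $\mu$, by the Hahn--Banach and Riesz theorems, and dominated convergence applies.
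\end{proof}

\section{The upper bound for the essential norm of $I_K$}\label{sec:upper}

For $0<R<1$ put
\[
a_R(t)=\norm{T_t\,\chi_{\{\abs{\phi_t}\le R\}}},
\qquad
b_R(t)=\lambda_t^{2/p}\sup_{\abs{\phi_t(z)}>R}\frac{\abs{T_t(z)}\,\omega(z)}{\omega(\phi_t(z))}.
\]
Throughout Sections \ref{sec:upper}--\ref{sec:lowerH} we assume that
\begin{equation}\tag{CUB}\label{CUB}
a_R\in L^1(0,1)\text{ for every }R<1,\qquad b_{R_0}\in L^1(0,1)\text{ for some }R_0<1 .
\end{equation}
These are the conditions (CUB2A), (CUBA) of \cite{LMN} when $p<\infty$, and (CUB2H), (CUBH) when $p=\infty$. As $R\to1$, the function $b_R$ decreases to
\[
b(t)=\lambda_t^{2/p}\limsup_{z\to1}\frac{\abs{T_t(z)}\,\omega(z)}{\omega(\phi_t(z))}.
\]
We write $E=\int_0^1b(t)\,dt$ and $U_R=\{w\in\D:\abs{1-w}^2<1-R^2\}$.

\begin{lem}\label{lem:split}
For $R_0\le R<1$, almost every $t$ and all $f\in Y$,
\[
\norm{W_tf}\le a_R(t)\max_{\abs w\le R}\abs{f(w)}+R^{-4/p}\,b_R(t)\,\norm{f\chi_{U_R}} .
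\]
\end{lem}

\begin{proof}
The set $\{\abs{\phi_t}\le R\}$ contributes at most the first term. On its complement $\abs{\phi_t'}\ge R^2/\lambda_t$ by \eqref{eq:phi}, so there
\[
\abs{W_tf}\,\omega\le R^{-4/p}\,b_R(t)\,\abs{\phi_t'}^{2/p}\,\abs{(f\omega)\circ\phi_t}.
\]
Take $L^p$ norms and substitute $w=\phi_t(z)$, which lies in $U_R$ by \eqref{eq:horo}.
\end{proof}

Taking $R=R_0$ and using \eqref{eq:eval}, we find $m\in L^1(0,1)$ with
\begin{equation}\label{eq:m}
\norm{W_t}_{Y\to Y}\le m(t)\qquad\text{for almost every }t .
\end{equation}
The lemma, \eqref{eq:rep} and Minkowski's inequality also give
\begin{equation}\label{eq:key}
\norm{I_Kf}\le A_R\max_{\abs w\le R}\abs{f(w)}+B_R\,\norm{f\chi_{U_R}},\qquad R_0\le R<1,
\end{equation}
where $A_R=\int_0^1a_R\,dt$ and $B_R=R^{-4/p}\int_0^1b_R\,dt$ are finite. By dominated convergence, $B_R\to E$ as $R\to1$.

\begin{thm}\label{thm:upper}
The operator $I_K-I_KS^n$ is compact for every $n\ge1$, and
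\[
\norm{I_K}_{e,X\to Y}\le\lim_{n\to\infty}\norm{I_KS^n}_{Y\to Y}\le E .
\]
\end{thm}

\begin{proof}
Let $(f_k)$ be vanishing. Applying \eqref{eq:key} to $(1-z)f_k$ gives
\[
\limsup_{k\to\infty}\norm{I_K(I-S)f_k}\le B_R\sqrt{1-R^2},
\]
and the right side tends to $0$ as $R\to1$. By Lemma \ref{lem:std}(a), $I_K(I-S)$ is compact on $Y$. Hence so is
\[
I_K-I_KS^n=I_K(I-S)(I+S+\dots+S^{n-1}),
\]
and so is its restriction to $X$. Applying \eqref{eq:key} to $z^nf$ now gives
\[
\norm{I_K}_{e,X\to Y}\le\norm{I_KS^n}_{Y\to Y}\le A_R\norm{\delta_R}R^n+B_R .
\]
The middle term is nonincreasing in $n$. Let $n\to\infty$ and then $R\to1$.
\end{proof}

\section{The lower bound on $A^p_v$}\label{sec:lowerA}

Let $g$ be analytic on $\D$ and put $f_c(z)=g(z)(1-z)^{-c}$ for $0<c<2/p$. We use two conditions from \cite{LMN}. The first is
\begin{equation}\tag{CAIA}\label{CAIA}
f_c\in A^p_v\text{ for all $c$ close to }2/p,\qquad \lim_{c\to2/p}\norm{f_c}=\infty .
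\end{equation}
The second is that, for every $t\in(0,1)$,
\begin{equation}\tag{CEVA}\label{CEVA}
\begin{gathered}
\lim_{z\to1}\frac{g(\phi_t(z))}{g(z)}=\limsup_{z\to1}\frac{v(z)^{1/p}}{v(\phi_t(z))^{1/p}}<\infty,\\
T_t(1):=\lim_{z\to1}T_t(z)\in[0,\infty).
\end{gathered}
\end{equation}
In \cite{LMN} the first line is written with $p$th powers. The limit of the quotient is taken to be nonnegative there as well; see the proof of Corollary 5.3 in that paper.

\begin{thm}\label{thm:lowerA}
Assume \eqref{CAIA} and \eqref{CEVA}, and let $h_c=f_c/\norm{f_c}$. As $c\to2/p$, we have $h_c\to0$ locally uniformly and $\norm{I_Kh_c-Eh_c}\to0$.
\end{thm}

\begin{proof}
For $0<\eta<1$ let $V_\eta=\{z\in\D:\abs{1-z}\ge\eta\}$. On this set $\abs{h_c}\le\eta^{-2/p}\abs g/\norm{f_c}$, and $g=(1-z)^cf_c$ belongs to $A^p_v$. Therefore $h_c\to0$ locally uniformly and $\norm{h_c\chi_{V_\eta}}\to0$.

Fix $t$ with $\norm{T_t}=\norm{W_t1}<\infty$; by \eqref{eq:m}, almost every $t$ qualifies. By \eqref{eq:phi} and \eqref{CEVA}, off the zeros of $g$,
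\[
\frac{W_th_c(z)}{h_c(z)}=T_t(z)\,\frac{g(\phi_t(z))}{g(z)}\Big(\frac{\lambda_t}{\phi_t(z)}\Big)^{c}\longrightarrow b(t)
\qquad\text{as }(c,z)\to(2/p,1).
\]
So for each $\epsilon>0$ there is $\eta$ such that, for $c$ close to $2/p$,
\[
\norm{W_th_c-b(t)h_c}\le\epsilon+\norm{T_t}\sup_{\phi_t(V_\eta)}\abs{h_c}+b(t)\norm{h_c\chi_{V_\eta}} .
\]
The last two terms tend to zero, since $\phi_t(V_\eta)$ is relatively compact in $\D$. Thus the left side tends to zero. It is also at most $m(t)+b(t)$, so Minkowski's inequality and dominated convergence give
\[
\norm{I_Kh_c-Eh_c}\le\int_0^1\norm{W_th_c-b(t)h_c}\,dt\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:A}
If \eqref{CUB}, \eqref{CAIA} and \eqref{CEVA} hold, then
\[
\norm{I_K}_{e,A^p_v\to A^p_v}
=\int_0^1\Big(\frac t{1-t}\Big)^{2/p}\,T_t(1)\,\limsup_{z\to1}\frac{v(z)^{1/p}}{v(\phi_t(z))^{1/p}}\,dt .
\]
\end{cor}

\begin{proof}
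The integral is $E$. It is an upper bound by Theorem \ref{thm:upper}, and a lower bound by Theorem \ref{thm:lowerA} and Lemma \ref{lem:std}(b).
\end{proof}

\section{The lower bound on $H^\infty_u$}\label{sec:lowerH}

Here the analytic function $g$ is required to satisfy
\begin{equation}\tag{CH}\label{CH}
\norm g\le1,\qquad \lim_{r\to1}\abs{g(r)}\,u(r)=1,
\end{equation}
which is (C1H) together with the second half of (C1H+) in \cite{LMN}. As in that paper, we also assume that, for every $t\in(0,1)$,
\begin{equation}\tag{CEVH}\label{CEVH}
\begin{gathered}
\lim_{r\to1}\frac{g(\phi_t(r))}{g(r)}=\limsup_{z\to1}\frac{u(z)}{u(\phi_t(z))}<\infty,\\
T_t(1):=\lim_{z\to1}T_t(z)\in[0,\infty).
\end{gathered}
\end{equation}

\begin{thm}\label{thm:lowerH}
Assume \eqref{CH} and \eqref{CEVH}. There is a vanishing sequence $(h_n)$ in $H^0_u$ with $\norm{I_Kh_n}>E-1/n$.
\end{thm}

\begin{proof}
Fix $n$. For $r$ close to $1$,
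\[
\frac{I_K(S^ng)(r)}{g(r)}=\int_0^1T_t(r)\,\phi_t(r)^n\,\frac{g(\phi_t(r))}{g(r)}\,dt .
\]
The integrand tends to $b(t)$ as $r\to1$. By \eqref{eq:m}, its modulus is at most $2m(t)$ once $\abs{g(r)}u(r)\ge1/2$. So the integral tends to $E$, and by \eqref{CH} we can fix $r$ with
\[
u(r)\,\abs{I_K(S^ng)(r)}>E-1/n .
\]
For $0<\rho<1$ the dilation $g_\rho(z)=g(\rho z)$ lies in $H^0_u$, and $\norm{g_\rho}\le1$ by the maximum principle. By \eqref{eq:eval} and dominated convergence in \eqref{eq:def}, the last display remains true with $g_\rho$ in place of $g$ for some $\rho=\rho_n$. Take $h_n=S^ng_{\rho_n}$. This sequence is vanishing because $\abs{h_n(z)}u(z)\le\abs z^n$.
\end{proof}

\begin{cor}\label{cor:H}
If \eqref{CUB}, \eqref{CH} and \eqref{CEVH} hold, then for $X=H^\infty_u$ and for $X=H^0_u$,
\[
\norm{I_K}_{e,X\to H^\infty_u}=\int_0^1T_t(1)\,\limsup_{z\to1}\frac{u(z)}{u(\phi_t(z))}\,dt .
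\]
If $I_K$ maps $H^0_u$ into itself, then $\norm{I_K}_{e,H^0_u\to H^0_u}$ has the same value.
\end{cor}

\begin{proof}
The integral is $E$, so the formula follows from Theorems \ref{thm:upper} and \ref{thm:lowerH} and Lemma \ref{lem:std}(b). For the last assertion, note that the compact operators $I_K-I_KS^n$ then map $H^0_u$ into itself as well.
\end{proof}

\section{Examples}\label{sec:examples}

Let $A^p_\alpha$ and $H^\infty_\alpha$ be the spaces with the weights $v=(1+\alpha)(1-\abs z^2)^\alpha$, $\alpha>-1$, and $u=(1-\abs z^2)^\alpha$. Put
\begin{equation}\label{eq:s}
s=\frac{2+\alpha}p\ \text{ for }A^p_\alpha,\qquad
s=\alpha\ \text{ for }H^\infty_\alpha,\qquad
s=\frac1p\ \text{ for }H^p,
\end{equation}
and assume $0<s<1$. We use two familiar facts about these spaces; see \cite{Z}. First, $\norm{\delta_r}\le(1-r^2)^{-s}$, so \eqref{eq:eval} holds. Second, $(1-z)^{-\beta}$ belongs to the space when $\beta<s$, and $(1-z)^{-s}$ does not belong to $A^p_\alpha$ or $H^p$. In those two cases, Fatou's lemma gives
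\begin{equation}\label{eq:blow}
\norm{(1-z)^{-\beta}}\to\infty\qquad\text{as }\beta\uparrow s .
\end{equation}

\begin{exam}\label{ex:H}
Consider $\HH$ on $A^p_\alpha$ with $\alpha\ge0$, or on $H^\infty_\alpha$. Up to a constant factor, $\omega=(1-\abs z^2)^\gamma$ with $\gamma=s-2/p\ge0$. The kernel $K(z,x)=(1-zx)^{-1}$ gives $T_t=\phi_t/t$, so $T_t(1)=1/t$.

By the Schwarz--Pick lemma and \eqref{eq:phi},
\[
\frac{\omega(z)}{\omega(\phi_t(z))}\le\abs{\phi_t'(z)}^{-\gamma}=\lambda_t^\gamma\,\abs{\phi_t(z)}^{-2\gamma},
\]
and the left side tends to $\lambda_t^\gamma$ as $z\to1$ along the radius. Hence its upper limit at $1$ is $\lambda_t^\gamma$, and
\[
b(t)=t^{s-1}(1-t)^{-s},\qquad b_R\le R^{-2\gamma}\,b\in L^1(0,1).
\]
Since $\abs{T_t(z)}\le\min\{1/t,\,2/\abs{1-z}\}$, we also have $a_R(t)\le2t^{s/2-1}\norm{(1-z)^{-s/2}}$. This proves \eqref{CUB}.

Take $g(z)=(2(1-z))^{-\gamma}$. Then $g\circ\phi_t/g=(\lambda_t/\phi_t)^\gamma$ tends to $\lambda_t^\gamma$ at $1$, which gives \eqref{CEVA} or \eqref{CEVH}. Condition \eqref{CAIA} follows from \eqref{eq:blow}, and \eqref{CH} is immediate. Since $\int_0^1b\,dt=\pi/\sin\pi s$, we obtain
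\[
\norm\HH_{e,A^p_\alpha\to A^p_\alpha}=\frac{\pi}{\sin\frac{(2+\alpha)\pi}p},
\qquad
\norm\HH_{e,H^\infty_\alpha\to H^\infty_\alpha}=\frac\pi{\sin\alpha\pi}
\]
for $0\le\alpha<p-2$ and $0<\alpha<1$, respectively.

The second value is also the essential norm on $H^0_\alpha$. Indeed, $\HH$ maps bounded functions to functions of logarithmic growth. The former are dense in $H^0_\alpha$ and the latter belong to it, so $\HH$ maps $H^0_\alpha$ into itself.
\end{exam}

\begin{exam}
Let $u=(1-\abs z)^\alpha$ with $0<\alpha<1$. This weight differs from the standard one by a factor that is positive and continuous on $\overline\D$, so \eqref{CUB} and the function $b$ are unaffected. With $g=(1-z)^{-\alpha}$, Corollary \ref{cor:H} again gives the essential norm $\pi/\sin\alpha\pi$ for $\HH$.
\end{exam}

\section{A best compact approximant of the Hilbert matrix operator}\label{sec:best}

The general theorem is now proved. For $\HH$ itself the upper bound has a direct proof with $n=1$, which also applies to the Hardy spaces and to negative $\alpha$.

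\begin{thm}\label{thm:best}
Let $Y$ be $A^p_\alpha$ with $\alpha>-1$, or $H^\infty_\alpha$, or $H^p$, and suppose that the number $s$ in \eqref{eq:s} lies in $(0,1)$. Then $\HH-\HH S$ is compact on $Y$ and
\[
\norm\HH_{e,Y\to Y}=\norm{\HH S}_{Y\to Y}=\frac\pi{\sin\pi s}.
\]
\end{thm}

\begin{proof}
Since $1-x\le\abs{1-zx}$, we have $\abs{(\HH-\HH S)f(z)}\le\int_0^1\abs{f(x)}\,dx$ for all $z\in\D$. By \eqref{eq:eval} and dominated convergence, this bound tends to zero along vanishing sequences. So $\HH-\HH S$ is compact.

For a M\"obius map $\psi$ of $\D$ into itself we have
\begin{equation}\label{eq:mob}
\norm{(\psi')^s\,f\circ\psi}\le\norm f .
\end{equation}
For automorphisms this is an equality, by a change of variables. For $\psi(z)=\rho z$ it holds because integral means increase with the radius. If $\overline{\psi(\D)}\subset\D$, an automorphism moves the disk $\psi(\D)$ to a disk centered at $0$. Then $\psi$ is composed of two automorphisms and a dilation, and \eqref{eq:mob} follows from the chain rule. For general $\psi$, apply this to $\rho\psi$ and let $\rho\uparrow1$, using Fatou's lemma.

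By \eqref{eq:phi} and $\abs{\phi_t}^2\le\abs{\phi_t}^{2s}$,
\[
\abs{W_tSf}=t^{-1}\abs{\phi_t}^2\,\abs{f\circ\phi_t}\le t^{s-1}(1-t)^{-s}\,\abs{\phi_t'}^s\,\abs{f\circ\phi_t}.
\]
The representation \eqref{eq:rep} used only \eqref{eq:eval}, so it holds on $Y$. Minkowski's inequality and \eqref{eq:mob} now give $\norm\HH_{e}\le\norm{\HH S}\le\pi/\sin\pi s$.

The lower bound on $H^\infty_\alpha$ is in Example \ref{ex:H}. On the other spaces we use the usual test functions $h_\beta=(1-z)^{-\beta}/\norm{(1-z)^{-\beta}}$, as in \cite{DJV,LMN}. By \eqref{eq:phi} and \eqref{eq:rep},
\[
\HH h_\beta=C_\beta h_\beta,\qquad C_\beta(z)=\int_0^1(1-t)^{-\beta}\,(1-(1-t)z)^{\beta-1}\,dt .
\]
For $(\beta,z)\in[s/2,s]\times\overline\D$ the integrand is dominated by $t^{s/2-1}(1-t)^{-s}$, so $C_\beta(z)$ is jointly continuous there. As $\beta\uparrow s$, the unit vectors $h_\beta$ tend to zero uniformly outside each neighborhood of $1$, by \eqref{eq:blow}. Hence $\norm{\HH h_\beta}\to C_s(1)=\pi/\sin\pi s$, and Lemma \ref{lem:std}(b) finishes the proof.
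\end{proof}

\begin{rem}
For $s\le1/2$ the estimate of $W_t$ works without the factor $S$, and this is the familiar upper bound for $\norm\HH$ from \cite{DS,D,Kar}. The use of a zero of $f$ at the origin when $s>1/2$ goes back to \cite{DS}, which contains the bound for $\HH S$ on $H^p$. By \cite{DJV}, the norm of $\HH$ on $H^p$ is $\pi/\sin(\pi/p)$, so it equals the essential norm. On $A^p_\alpha$, the counterexample in \cite{WZZ} shows that $\norm{\HH S}$ cannot always be replaced by $\norm\HH$ in Theorem \ref{thm:best}.
\end{rem}

\end{document}
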